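\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\makeatletter
\@addtoreset{thm}{section}
\makeatother
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mlt}{Mlt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Zorn}{Zorn}

\begin{document}

\title[Fixed-point-free automorphisms of Moufang loops]
{Finite Moufang loops with a fixed-point-free automorphism of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

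\begin{abstract}
For a given prime $p$, we consider the finite Moufang loops $Q$ that admit a fixed-point-free automorphism of order $p$. We show that all of them are nilpotent if and only if
\[
p\notin\{3,7,13\}.
\]
We also show that $Q$ is nilpotent of class at most $p^{p^{4p}}$ whenever $|Q|$ is coprime to $6$, and that there is no such bound for $2$-loops or for $3$-loops. This determines how far the theorems of Thompson and Higman extend from groups to Moufang loops. The proofs use groups with triality and graded Lie rings.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite Moufang loops $Q$ with an automorphism $\alpha$ of prime order $p$ that is \emph{fixed-point-free}: it moves every element other than $1$. For groups, this is the setting of the Frobenius conjecture. Thompson \cite{Thompson} proved that such a group is nilpotent, Higman \cite{Higman} bounded its class in terms of $p$, and Kreknin--Kostrikin \cite{KK} made the bound explicit.

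Several other basic theorems on finite groups have since been carried over to Moufang loops. We mention the solvability of loops of odd order \cite{Glauberman2}, the nilpotency of loops of prime-power order \cite{Glauberman2,GW}, Lagrange's theorem \cite{GH,GZ1}, a version of Sylow's theorem \cite{GZ2}, and the restricted Burnside problem for prime-power exponents coprime to $6$ \cite{GSZ}. In this paper, we settle the corresponding question for the theorems of Thompson and Higman. The answer depends on $p$.

\begin{cor}\label{cor:main}
For a prime $p$, the following are equivalent.
\begin{itemize}
\item[(a)] Every finite Moufang loop with a fixed-point-free automorphism of order $p$ is nilpotent.
\item[(b)] $p\notin\{3,7,13\}$.
\end{itemize}
\end{cor}

Before giving the more precise theorems, we fix our terminology.

\subsection{Moufang loops}

\begin{defi}
A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ such that all left and right multiplications are bijective. These bijections generate the \emph{multiplication group} $\Mlt(Q)$. The loop is \emph{Moufang} if $(zx)(yz)=(z(xy))z$ for all $x,y,z\in Q$.
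\end{defi}

The units of an alternative ring form a Moufang loop. By Moufang's theorem, any two elements of a Moufang loop generate a group \cite{BruckSurvey}.

\begin{defi}
The \emph{centre} of a loop consists of the elements that commute and associate with all elements. A loop is \emph{nilpotent of class at most} $c$ if factoring out the centre $c$ times gives the trivial loop. It is \emph{solvable} if it has a subnormal series whose factors are abelian groups.
\end{defi}

\subsection{Main results}

\begin{thm}[Nilpotency]\label{thm:nil}
Let $Q$ be a finite Moufang loop with a fixed-point-free automorphism of prime order $p$.
\begin{itemize}
\item[(a)] If $p\notin\{7,13\}$, then $Q$ is solvable.
\item[(b)] If $p\notin\{3,7,13\}$, or if $|Q|$ is odd, then $Q$ is nilpotent.
\end{itemize}
\end{thm}

For the proof, we lift the automorphism to a group with triality (Proposition~\ref{prop:net}). The lift may have fixed points, so that Thompson's theorem does not apply to it. But these fixed points are centralized by the triality automorphisms. This property leads to the primes $7$ and $13$ on non-abelian chief factors (Proposition~\ref{prop:simple}), and to the prime $3$ on abelian ones (Proposition~\ref{prop:module}).

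\begin{thm}[Bounded class]\label{thm:class}
Let $Q$ be a finite Moufang loop with a fixed-point-free automorphism of prime order $p$. If $\gcd(|Q|,6)=1$, then $Q$ is nilpotent of class at most $p^{p^{4p}}$.
\end{thm}

Here we pass to a Lie ring that is graded by $\Z/3\Z\times\Z/p\Z$. Its neutral component need not vanish, and the main step is to show that this component acts nilpotently (Proposition~\ref{prop:zero}).

The simple exceptions can be listed. Let $M(q)$ be Paige's simple Moufang loop over $\F_q$ \cite{Paige}.

\begin{cor}\label{cor:simple}
A finite, simple, non-commutative Moufang loop $Q$ has a fixed-point-free automorphism of prime order $p$ if and only if $(Q,p)$ is $(M(2),7)$ or $(M(3),13)$.
\end{cor}

\subsection{Remarks}

None of the excluded primes can be omitted from the theorems. For $p=3$, there is a non-nilpotent loop of order $28$ (Example~\ref{ex:3}). For $p=7$ and $p=13$, there are simple loops of order $120$ and $1080$ (Example~\ref{ex:paige}). The class is unbounded among $2$-loops for every $p\ne2$, and among $3$-loops for every $p\ne3$ (Examples~\ref{ex:two} and~\ref{ex:three}).

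We are not aware of earlier results on this question beyond the elementary case $p=2$. We have not tried to optimize the bound of Theorem~\ref{thm:class}, and we do not treat automorphisms of composite order. Our proofs depend on the classification of the finite simple groups through Theorem~\ref{thm:liebeck}.

\subsection{Overview}

Section~\ref{sec:prelim} lists the results that we quote. In Section~\ref{sec:triality}, we translate the problem into \emph{groups with triality}, and in Section~\ref{sec:examples} we construct the \emph{examples}. Theorem~\ref{thm:nil} is proved in Section~\ref{sec:nil}. Section~\ref{sec:lie} contains an auxiliary theorem on \emph{Lie rings}, from which we obtain Theorem~\ref{thm:class} in Section~\ref{sec:class}. The corollaries follow in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

Maps act on the right. In groups we write $[g,s]=g^{-1}g^s$. Lie brackets are left-normed, and $[U,{}_kV]:=[U,V,\ldots,V]$ with $k$ copies of $V$.

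\begin{thm}[Thompson \cite{Thompson}]\label{thm:thompson}
A finite group with a fixed-point-free automorphism of prime order is nilpotent.
\end{thm}

\begin{thm}[Bruck \cite{Bruck}; Vesanen \cite{Vesanen}]\label{thm:mlt}
Let $Q$ be a finite loop. If $\Mlt(Q)$ is nilpotent of class at most $c$, then so is $Q$. If $\Mlt(Q)$ is solvable, then so is $Q$.
\end{thm}

\begin{thm}[Bruck; Bruck--Slaby {\cite[Chapters VII--VIII]{BruckSurvey}}]\label{thm:cml}
A finite commutative Moufang loop is nilpotent. If its order is coprime to $3$, then it is an abelian group.
\end{thm}

Throughout, $S:=\langle\sigma,\rho\mid\sigma^2=\rho^3=(\sigma\rho)^2=1\rangle$ is the symmetric group of degree $3$.

\begin{thm}[Liebeck \cite{Liebeck}]\label{thm:liebeck}
Let $S$ act faithfully on a finite, non-abelian, simple group $T$, and suppose that $[g,\sigma][g,\sigma]^{\rho}[g,\sigma]^{\rho^2}=1$ for all $g\in T$. Then $T\cong\mathrm{P}\Omega_8^+(q)$, and $S$ is conjugate in $\Aut(T)$ to the standard group of graph automorphisms. Every finite simple Moufang loop is a group or a loop $M(q)$.
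\end{thm}

In this situation, $\mathrm{C}_T(\sigma)\cong\Omega_7(q)$. With $d:=\gcd(2,q-1)$, we have
\begin{equation}\label{eq:orders}
\begin{aligned}
|T|&=q^{12}(q^2-1)(q^4-1)^2(q^6-1)/d^2,\\
|T:\mathrm{C}_T(\sigma)|&=q^3(q^4-1)/d=|M(q)|.
\end{aligned}
\end{equation}

For a commutative ring $R$, the split octonion algebra $\Zorn(R)$ consists of the matrices below, with $a,b\in R$ and $u,v\in R^3$. It is alternative, with product
\[
\begin{pmatrix}a&u\\v&b\end{pmatrix}\begin{pmatrix}a'&u'\\v'&b'\end{pmatrix}=
\begin{pmatrix}aa'+u\cdot v'&au'+b'u-v\times v'\\a'v+bv'+u\times u'&bb'+v\cdot u'\end{pmatrix}
\]
and multiplicative norm $ab-u\cdot v$. The group $\SL_3(R)$ acts on it by automorphisms, naturally on $u$ and dually on $v$. The loop $M(q)$ consists of the elements of norm $1$ in $\Zorn(\F_q)$, modulo $\pm1$.

\begin{thm}[Nagy--Vojt\v{e}chovsk\'y \cite{NV}]\label{thm:nv}
The group $\Aut(M(q))$ is the group $G_2(q)\rtimes\Aut(\F_q)$ of semilinear automorphisms of $\Zorn(\F_q)$.
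\end{thm}

\begin{lem}\label{lem:two}
A finite Moufang loop with a fixed-point-free automorphism $\alpha$ of order $2$ is commutative.
\end{lem}

\begin{proof}
For each $x$, the subloop $\langle x,x^\alpha\rangle$ is an $\alpha$-invariant finite group. So $x^\alpha=x^{-1}$. Inversion is therefore an automorphism.
\end{proof}

Together with Theorem~\ref{thm:cml}, this proves both main theorems for $p=2$.

\section{Groups with triality}\label{sec:triality}

Groups with triality go back to Glauberman \cite{Glauberman2} and Doro \cite{Doro}. We use their description in terms of reflections, as in \cite{HN,Liebeck}.

\subsection{General properties}

\begin{defi}
Let $S$ act on a finite group $G$. A \emph{reflection} is a conjugate of $\sigma$ in $G\rtimes S$. The reflections form three $G$-classes, one for each involution of $S$. We say that $G$ has \emph{triality} if any two reflections from different classes have a product of order $3$. We write
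\[
D:=\sigma^G,\qquad n(G):=|D|,\qquad M:=D\sigma=\{[g,\sigma]\mid g\in G\}.
\]
\end{defi}

The subgroup $[G,S]$ is generated by $M\cup M^\rho\cup M^{\rho^2}$. In particular, $n(G)=1$ if and only if $S$ acts trivially.

\begin{lem}\label{lem:basic}
Suppose that $G$ has triality, and let $m\in M$. Then $m,m^\rho,m^{\rho^2}$ commute, and
\[
m\,m^\rho m^{\rho^2}=1,\qquad m^\sigma=m^{-1},\qquad [m^\rho,\sigma]=m.
\]
\end{lem}

\begin{proof}
The elements $m\rho^{\pm1}=(m\sigma)(\sigma\rho^{\pm1})$ have order $3$. So $m\,m^\rho m^{\rho^2}=1=m\,m^{\rho^2}m^\rho$, and the three factors commute. Since $m\sigma$ is an involution, we have $m^\sigma=m^{-1}$. Finally, $[m^\rho,\sigma]=(m^\rho)^{-1}(m^{\rho^2})^{-1}=m$.
\end{proof}

\begin{defi}
A \emph{$p$-pair} $(G,\alpha)$ consists of a finite group $G$ with triality and an automorphism $\alpha$ of $G\rtimes S$ such that $\alpha^p=1$, such that $\alpha$ normalizes $G$ and centralizes $S$, and such that $\sigma$ is the only fixed point of $\alpha$ in $D$. A subgroup of $G$ is \emph{invariant} if it is normalized by $S$ and $\alpha$.
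\end{defi}

\begin{lem}\label{lem:pair}
Let $(G,\alpha)$ be a $p$-pair.
\begin{itemize}
\item[(a)] We have $n(G)\equiv1\bmod p$ and $\mathrm{C}_G(\alpha)\leqslant\mathrm{C}_G(S)$.
\item[(b)] Every invariant subgroup of $G$ gives a $p$-pair.
\item[(c)] If $N$ is an invariant normal subgroup, then $G/N$ gives a $p$-pair, and both $n(N)$ and $n(G/N)$ divide $n(G)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The congruence is clear. If $g\in\mathrm{C}_G(\alpha)$, then $\alpha$ fixes $\sigma^g$, so that $\sigma^g=\sigma$. Since $S$ normalizes $\mathrm{C}_G(\alpha)$, the other involutions of $S$ centralize it as well. (b) This is immediate. (c) The $N$-orbits on $D$ all have the same size, and so do the fibres of the map from $D$ onto its image modulo $N$. This gives the divisibilities. The size of a fibre divides $n(G)$ and is therefore coprime to $p$. So every $\alpha$-invariant fibre contains a fixed point of $\alpha$, which must be $\sigma$.
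\end{proof}

\subsection{The pair of a loop}

\begin{prop}\label{prop:net}
Let $Q$ be a finite Moufang loop with a fixed-point-free automorphism $\alpha$ of prime order $p$. Then there is a $p$-pair $(G,\alpha)$ such that $G=[G,S]$, such that $n(G)$ divides $|Q|$, and such that $\Mlt(Q)$ embeds into a quotient of $G$.
\end{prop}

\begin{proof}
We take three copies $Q_1,Q_2,Q_3$ of $Q$ and call their elements \emph{points}. A \emph{line} is a triple $(x,y,z)\in Q_1\times Q_2\times Q_3$ with $(xy)z=1$. This condition is invariant under cyclic shifts, and two points from different copies lie on exactly one line.

For $c\in Q_3$, let $\tau_c$ be the involution that sends $x\in Q_1$ to $x^{-1}c^{-1}\in Q_2$, sends $y\in Q_2$ to $c^{-1}y^{-1}\in Q_1$, and sends $z\in Q_3$ to $cz^{-1}c\in Q_3$. It maps lines to lines, since $(c^{-1}y^{-1})(x^{-1}c^{-1})=c^{-1}(xy)^{-1}c^{-1}$. It is the unique collineation that fixes $c$ and interchanges the other two points of each line through $c$. By cyclic symmetry, we have such a collineation $\tau_c$ for every point $c$. Uniqueness gives $\tau_c^{\,g}=\tau_{cg}$ for all collineations $g$. If $a,b,c$ form a line, then $\tau_a\tau_b\tau_a=\tau_c=\tau_b\tau_a\tau_b$, so that $\tau_a\tau_b$ has order $3$.

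Let $\Gamma$ be generated by all $\tau_c$, and let $G$ be the kernel of its action on $\{Q_1,Q_2,Q_3\}$. The three involutions of the line $(1,1,1)$ generate a copy of $S$, where we let $\sigma$ belong to $1\in Q_1$. Then $\Gamma=G\rtimes S$. Since $\Gamma$ is transitive on the points, $G$ is transitive on each $Q_i$. So the reflections are precisely the $\tau_c$, the group $G$ has triality, and $G=[G,S]$.

The fibres of the map $Q_1\longrightarrow D:c\longmapsto\tau_c$ have equal size. This size and $n(G)$ both divide $|Q|$, and $|Q|\equiv1\bmod p$. Now $\alpha$ acts as a collineation that normalizes $G$ and centralizes $S$. An $\alpha$-invariant fibre contains a fixed point of $\alpha$, that is, the point $1$. So $(G,\alpha)$ is a $p$-pair.

Finally, for $1,c\in Q_3$, the element $\tau_1\tau_c$ acts on $Q_1$ as $x\mapsto c^{-1}x$ and on $Q_2$ as $y\mapsto yc^{-1}$. By cyclic symmetry, the group induced by $G$ on $Q_1$ contains $\Mlt(Q)$.
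\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Loops that are not nilpotent}

\begin{ex}\label{ex:3}
There is a non-nilpotent Moufang loop of order $28$ with a fixed-point-free automorphism of order $3$.
\end{ex}

\begin{proof}
Let $H$ be the quaternion algebra over $\F_7$ with standard basis $1,i,j,k$. Its Cayley--Dickson double with parameter $0$ is the alternative algebra $H\oplus Hw$ with
\[
(a+bw)(c+dw)=ac+(da+b\overline c)w.
\]
The $56$ units $h+thw$, with $h\in\{\pm1,\pm i,\pm j,\pm k\}$ and $t\in\F_7$, are closed under multiplication. Let $Q$ be their quotient by $\pm1$. Since $(1+tw)i=i(1-tw)$, the loop $Q$ contains a dihedral group of order $14$. So it is not nilpotent.

Let $\theta\in\Aut(H)$ permute $i,j,k$ cyclically. Then $a+bw\mapsto a^\theta+2b^\theta w$ is an automorphism of order $3$. It acts on $Q$ by $(\pm h,t)\mapsto(\pm h^\theta,2t)$, and so it fixes only $1$.
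\end{proof}

\begin{ex}\label{ex:paige}
The loops $M(2)$ and $M(3)$ have fixed-point-free automorphisms of order $7$ and $13$, respectively.
\end{ex}

\begin{proof}
Let $q\in\{2,3\}$ and let $\alpha\in\SL_3(q)$ have order $q^2+q+1$. Then $\alpha$ is irreducible on $\F_q^3$. Suppose that $x$ has norm $1$ and $x^\alpha=\pm x$. Since $\alpha$ has odd order, we have $x^\alpha=x$. So $x$ is diagonal with entries $a$ and $a^{-1}$. As $q\leqslant3$, this means $x=\pm1$.
\end{proof}

\subsection{Loops of large class}

The \emph{associator} $(x,y,z)$ in a loop is defined by $(xy)z=(x(yz))\cdot(x,y,z)$. If the loop has class at most $c$, then every sequence of the form $z_i=(x_i,y_i,z_{i-1})$ satisfies $z_c=1$.

\begin{ex}\label{ex:two}
For every odd prime $p$ and every $c\geqslant1$, there is a finite Moufang $2$-loop of class greater than $c$ with a fixed-point-free automorphism of order $p$.
\end{ex}

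\begin{proof}
Let $F$ be a finite field of characteristic $2$ with a primitive $p$-th root of unity $\zeta$. Let $R:=F[\varepsilon_1,\ldots,\varepsilon_{2c+1}]/(\varepsilon_1^2,\ldots,\varepsilon_{2c+1}^2)$, with maximal ideal $\mm$. The elements of norm $1$ in $\Zorn(R)$ that are congruent to $1$ modulo $\mm$ form a Moufang $2$-loop. Every $a\in1+\mm$ satisfies $a^2=1$. So the diagonal elements of this loop are precisely the scalars in $1+\mm$. Let $Q$ be the quotient by these scalars.

Let $\alpha:=\operatorname{diag}(\zeta,\zeta,\zeta^{-2})\in\SL_3(F)$. An $\alpha$-invariant coset of $1+\mm$ has size coprime to $p$, so that it contains a fixed element. This element is diagonal. Hence $\alpha$ is fixed-point-free on $Q$.

Let $u_1,u_2$ and $v_1$ be standard basis vectors in the upper and lower corner. Then $(u_1v_1)u_2-u_1(v_1u_2)=u_2$. Starting from $z_0:=1+\varepsilon_1u_2$, and using $x_i:=1+\varepsilon_{2i}u_1$ and $y_i:=1+\varepsilon_{2i+1}v_1$, we obtain $z_i=1+\varepsilon_1\cdots\varepsilon_{2i+1}u_2$. So $z_c\ne1$ in $Q$.
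\end{proof}

The next example uses the Grassmann envelope of Shestakov's superalgebra $B(1,2)$ \cite{Shestakov}.

\begin{ex}\label{ex:three}
For every prime $p\ne3$ and every $c\geqslant1$, there is a finite Moufang $3$-loop of class greater than $c$ with a fixed-point-free automorphism of order $p$.
\end{ex}

\begin{proof}
Let $F$ be a finite field of characteristic $3$ with a primitive $p$-th root of unity $\zeta$. Let $R_0\oplus R_1$ be the exterior algebra over $F$ on $\varepsilon_1,\ldots,\varepsilon_{2c+1}$, split into its even and odd parts. Let $\mm$ be the maximal ideal of $R_0$. On $U:=R_1\oplus R_1$ we have the symmetric form $f((\xi,\eta),(\xi',\eta')):=\xi\eta'+\xi'\eta$. We make $R_0\oplus U$ into a commutative ring by
\[
(a+u)(b+v):=ab+f(u,v)+av+bu.
\]
For $u,v,w\in U$, we have $(uv)w-u(vw)=f(u,v)w-f(v,w)u$. For $u=v=(\xi,\eta)$ and $w=(\xi',\eta')$, this equals $(3\xi\eta\xi',3\xi\eta\eta')=0$. So the ring is alternative.

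Let $Q$ be the loop $1+\mm+U$ modulo the scalars $1+\mm$. As in the previous proof, $(\xi,\eta)\mapsto(\zeta\xi,\zeta^{-1}\eta)$ induces a fixed-point-free automorphism of $Q$. Starting from $z_0:=1+(\varepsilon_1,0)$, and using $x_i:=1+(\varepsilon_{2i},0)$ and $y_i:=1+(0,\varepsilon_{2i+1})$, we obtain $z_i=1+(\pm\varepsilon_1\cdots\varepsilon_{2i+1},0)$. So $z_c\ne1$ in $Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nil}}\label{sec:nil}

In this section, $p$ is odd. We will use the following observation twice.

\begin{lem}\label{lem:cycle}
If an action of $S$ on $p$ objects commutes with a $p$-cycle, then it is trivial.
\end{lem}

\begin{proof}
The centralizer of a $p$-cycle has odd order, and $S$ is generated by involutions.
\end{proof}

\subsection{Non-abelian chief factors}

\begin{prop}\label{prop:simple}
Let $(G,\alpha)$ be a $p$-pair with $G=[G,S]$. If $G$ is not solvable, then $p\in\{7,13\}$ and $n(G)$ is even.
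\end{prop}

\begin{proof}
After passing to a quotient, we may assume that $G$ has an invariant normal subgroup $N\ne1$ that is a direct product of non-abelian simple groups. If $S$ centralized $N$, then so would $G=[G,S]$, which is impossible. So $S$ acts non-trivially on the product of some orbit of $S\times\langle\alpha\rangle$ on the simple factors. This product is normal in $N$, and by Lemma~\ref{lem:pair} we may replace $G$ with it. Let $T$ be one of its simple factors.

Suppose that $T^\alpha\ne T$. For every $t\in T$, the element $t\,t^\alpha\cdots t^{\alpha^{p-1}}$ is fixed by $\alpha$ and hence by $S$. So $S$ permutes the $p$ factors $T^{\alpha^i}$, and these are all of the factors. By Lemma~\ref{lem:cycle}, $S$ normalizes each of them. It then fixes every $t^{\alpha^i}$, so that it acts trivially on $G$ (a contradiction). Hence $T^\alpha=T$. By Theorem~\ref{thm:thompson}, $\alpha$ fixes some $t\in T\setminus\{1\}$. Then $S$ fixes $t$ and normalizes $T$. So $G=T$.

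The action of $S$ is faithful. Otherwise $\rho$ acts trivially, and every $\sigma^g\sigma$ has order dividing $3$ by Lemma~\ref{lem:basic}. The $Z^*$-theorem \cite{Glauberman1} then shows that $T=[T,\sigma]$ has odd order, contrary to \cite{FT}. By Theorem~\ref{thm:liebeck}, we may now assume that $T=\mathrm{P}\Omega_8^+(q)$ with its standard graph automorphisms. By \eqref{eq:orders}, the number $n(G)=q^3(q^4-1)/d$ is even.

Suppose that $p$ does not divide $|T|$. Then the group of field automorphisms, which centralizes $S$, contains a Sylow $p$-subgroup of $\Aut(T)$. After conjugating within $\mathrm{C}_{\Aut(T)}(S)$, we may assume that $\alpha$ is a field automorphism. It then fixes the root element $x_\beta(1)$ of an end node $\beta$ of the Dynkin diagram. But $\rho$ moves this element, contrary to Lemma~\ref{lem:pair}(a).

So $p$ divides $|T|$, while $n(G)\equiv1\bmod p$. By \eqref{eq:orders}, $p$ divides $q^2-q+1$ or $q^2+q+1$. In the first case $q^3\equiv-1$, so that $d\equiv q+1$. Then $q\equiv0$ or $q\equiv1\bmod p$, which is impossible. In the second case $q^3\equiv1$, so that $d\equiv q-1$. Then $q\equiv2$ or $q\equiv3\bmod p$, and $p$ divides $7$ or $13$.
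\end{proof}

\subsection{Abelian chief factors}

\begin{prop}\label{prop:module}
Let $(G,\alpha)$ be a $p$-pair, and let $\ell\ne r$ be primes. Let $V$ be an invariant, normal, elementary-abelian $r$-subgroup of $G$, and let $P$ be an invariant $\ell$-subgroup of $G/\mathrm{C}_G(V)$. Suppose that $P=[P,S]\ne1$ and that $S$ centralizes the Frattini subgroup $\Phi(P)$. Then $\ell=2$ and $p=3$.
\end{prop}

Since $n(P)$ is a power of $\ell$ greater than $1$, we have $\ell\ne p$. We consider $V$ as a module for $P\rtimes(S\times\langle\alpha\rangle)$. It has the following two properties.
\begin{itemize}
\item[(A)] Every vector fixed by $\alpha$ is fixed by $S$.
\item[(B)] If $s,t\in P\rtimes S$ are reflections from different classes, then $(1+st+ts)(1-s)$ acts as zero.
\end{itemize}
Property (A) is Lemma~\ref{lem:pair}(a). For (B), we lift $s$ and $t$ to reflections of $G\rtimes S$. For $v\in V$, both $st$ and $s^vt=[v,s]\,st$ have order $3$. This gives $v(s-1)(1+st+ts)=0$, and the two operators commute.

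We extend the scalars to $\overline{\F}_r$ and choose an irreducible submodule $W$ of $[V,P]$. Then $W$ satisfies (A) and (B), and $P$ acts non-trivially on it since $\ell\ne r$. We replace $P$ with its image in $\mathrm{GL}(W)$. From now on, $D$ and $M$ refer to this group $P$. Let $Z$ be its centre. The normal subgroup $\Phi(P)$ is centralized by $S$, and hence by $[P,S]=P$. So $P/Z$ is elementary-abelian.

\begin{claim}\label{cl:scalar}
The group $Z$ is centralized by $S$ and $\alpha$, and it consists of scalars. Elements of $P$ from distinct cosets of $Z$ are linearly independent in $\End(W)$.
\end{claim}

\begin{proof}
Suppose that $\alpha$ moves a weight $\chi$ of $Z$ on $W$. For $0\ne w\in W_\chi$, the vector $w+w\alpha+\cdots+w\alpha^{p-1}$ is fixed by $S$, according to (A). Its $p$ summands have distinct weights, so $S$ permutes them. By Lemma~\ref{lem:cycle}, it fixes them. Hence $S$ acts trivially on $\bigoplus_iW_\chi\alpha^i$. This is a submodule and therefore equals $W$. But then $P=[P,S]=1$ (a contradiction).

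So $\alpha$ fixes all weights, and it centralizes $Z$. Then $S$ centralizes $Z$ by Lemma~\ref{lem:pair}(a), and $Z$ is scalar by Schur's lemma. Elements from distinct cosets of $Z$ are now eigenvectors with distinct characters for the conjugation action of $P$ on $\End(W)$.
\end{proof}

By the last formula of Lemma~\ref{lem:basic}, we have $M\cap Z=\{1\}$. We also have $M\ne\{1\}$.

\begin{claim}
We have $\ell=2$.
\end{claim}

\begin{proof}
Suppose that $\ell$ is odd. Let $a\in M\setminus\{1\}$, $b:=a^\rho$, and $c:=a^{\rho^2}$. By Lemma~\ref{lem:basic}, the group $\langle a,b,c\rangle$ is abelian and normalized by $S$, with $abc=1$ and $b^\sigma=c^{-1}$.

Let $\chi$ be a weight of this group on $W$. We show that $\chi$ is fixed by an involution of $S$. Its stabilizer is non-trivial, since otherwise (B) would give a linear relation between six vectors of distinct weights. Suppose that the stabilizer is $\langle\rho\rangle$. Then $\chi(a)=\chi(b)=\chi(c)$ is a primitive third root of unity, and $r\ne3$. Choose an eigenvector $w\in W_\chi$ of $\rho$ and an integer $k$ with $wa^k\rho=w$. Since $a$ has odd order, $s:=a^k\sigma$ lies in $D$. With $t:=\sigma\rho$, property (B) gives $3(w-ws)=0$. This is impossible, because $w$ and $ws$ have different weights.

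If $\sigma$ fixes $\chi$, then $\chi(a)=\chi(bc)^{-1}=1$. In general, one of $\chi(a),\chi(b),\chi(c)$ is therefore $1$. So $(a-1)(b-1)(c-1)=0$ on $W$, that is,
\[
a+b+c=a^{-1}+b^{-1}+c^{-1}.
\]
None of $a,b,c$ lies in $Z$, and $\ell$ is odd. So the coset $aZ$ contains none of the terms on the right. By Claim~\ref{cl:scalar}, it contains $b$ or $c$. Hence $\rho$ fixes $aZ$, and $a+b+c=0$.

Since $a$ was arbitrary, $\rho$ acts trivially on $P/Z$. So $g\mapsto[g,\rho]$ is a homomorphism $P\longrightarrow Z$ that commutes with $\alpha$. It vanishes on $[P,\alpha]$ by Claim~\ref{cl:scalar}, and on $\mathrm{C}_P(\alpha)$ by Lemma~\ref{lem:pair}(a). These two subgroups generate $P$, because $\ell\ne p$. So $a=b=c$. But now $a^3=1$ and $3a=0$, so that $\ell=3=r$ (a contradiction).
\end{proof}

\begin{claim}
We have $p=3$.
\end{claim}

\begin{proof}
For $m\in M$, we have $m^2=[m^{-1},\sigma]\in M\cap Z=\{1\}$. So $\sigma$ commutes with all elements of $D$, and by conjugation any two elements of $D$ commute.

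Let $A:=[P/Z,\sigma]$, written additively. The surjection $D\longrightarrow A:m\sigma\longmapsto mZ$ turns conjugation by $g\in P$ into translation by $[g,\sigma]Z$. Its fibre over $0$ is $\{\sigma\}$, so it is a bijection. We identify $D$ with $A$. Then $\alpha$ acts linearly on $A$ without non-zero fixed points, so that $1+\alpha$ is bijective on $A$.

Since $r$ is odd, we have $W=\bigoplus_{I\subseteq A}W_I$, where the reflections in $I$ act on $W_I$ as $-1$ and those in $A\setminus I$ act as $1$. Call $I$ a \emph{pattern} if $W_I\ne0$. Translates of patterns are patterns. Every pattern $I$ containing $0$ is $\alpha$-invariant. Indeed, otherwise $w+w\alpha+\cdots+w\alpha^{p-1}$, with $0\ne w\in W_I$, would be a non-zero vector that is fixed by $\alpha$ and negated by $\sigma$.

Since $M\ne\{1\}$, there is a pattern $I\ne A$ with $0\in I$. Let $B:=\{x\in A\mid I+x=I\}$. This is an $\alpha$-invariant subgroup contained in $I$. For $x\in I$, the pattern $I+x$ contains $0$, so that $I+x=I+x\alpha$. Hence $x(1+\alpha)\in B$, and therefore $x\in B$. So $I=B$, and all cosets of $B$ are patterns.

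Suppose that there are $x,y,z\in A$ that are linearly independent modulo $B$. The product of the four reflections corresponding to $0,x,y,x+y$ lies in $Z$, and so it is a scalar. But it acts as $-1$ on $W_B$ and as $1$ on $W_{B+z}$ (a contradiction). So $|A/B|\in\{2,4\}$. Since $1+\alpha$ is bijective on $A/B$, the prime $p$ divides $|A/B|-1$.
\end{proof}

This proves Proposition~\ref{prop:module}.

\subsection{Nilpotency}

\begin{thm}\label{thm:group}
Let $p$ be an odd prime, and let $(G,\alpha)$ be a $p$-pair with $G=[G,S]$. If $p\notin\{3,7,13\}$, or if $n(G)$ is odd, then $G$ is nilpotent.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of least order. It is solvable by Proposition~\ref{prop:simple}. Let $V$ be a minimal invariant normal subgroup, say of exponent $r$. Then $G/V$ is nilpotent by Lemma~\ref{lem:pair}(c), and so $V$ is not central. Hence $H:=G/\mathrm{C}_G(V)$ is nilpotent with $H=[H,S]\ne1$. The Sylow $r$-subgroup of $H$ has non-trivial fixed points on $V$, so it is trivial by the minimality of $V$.

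Let $P$ be minimal among the invariant subgroups of $H$ that are not centralized by $S$. Then $P$ is an $\ell$-group for some prime $\ell\ne r$, and $S$ centralizes $\Phi(P)$. By the last formula of Lemma~\ref{lem:basic}, $S$ does not centralize $[P,S]$. So $P=[P,S]$, and Proposition~\ref{prop:module} gives $p=3$ and $\ell=2$. For the Sylow $2$-subgroup $H_2$ of $H$, the number $n(H_2)$ is now even, and it divides $n(G)$. This contradicts the assumption.
\end{proof}

Theorem~\ref{thm:nil} follows for odd $p$. We apply Proposition~\ref{prop:simple} and Theorem~\ref{thm:group} to the pair of Proposition~\ref{prop:net}, and we then use Theorem~\ref{thm:mlt}.

\section{An auxiliary theorem for Lie rings}\label{sec:lie}

\begin{thm}\label{thm:lie}
Let $p$ be an odd prime, and let $L$ be a Lie ring on which multiplication by $6$ is bijective. Let
\[
L=\bigoplus_{i\in\Z/3\Z}\ \bigoplus_{a\in\Z/p\Z}L^i_a
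\]
be a grading, and put $L^i:=\bigoplus_aL^i_a$ and $L_a:=\bigoplus_iL^i_a$. Suppose that $L$ has an automorphism $x\mapsto\overline x$ of order dividing $2$ that maps $L^i_a$ to $L^{-i}_a$ and fixes $L^0$ pointwise. Suppose also that $L^1_0=0$ and that $L^1+L^2$ generates $L$. Then $L$ is nilpotent of class at most $p^{p^{4p}}$.
\end{thm}

We keep this notation for the whole section. The assumptions imply that $L^0=[L^1,L^2]$ and $L_0=L^0_0$.

\subsection{\texorpdfstring{A product on $L^1$}{A product on L1}}

The following construction comes from the correspondence between Malcev algebras and Lie algebras with triality, due to Mikheev \cite{Mikheev} and Grishkov \cite{Grishkov}. We derive the identities that we need directly. For $x,y,z\in L^1$, we define
\[
xy:=[\overline x,\overline y]\in L^1,\qquad \langle x,y\rangle:=[x,\overline y]\in L^0,
\]
and we define operators on $L^1$ by $zR_x:=zx$ and $z\delta(x,y):=2[\langle x,y\rangle,z]$. The product is anti-commutative. Each $\delta(x,y)$ is a derivation of it, because $\langle x,y\rangle$ is fixed by the automorphism.

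\begin{lem}
For all $x,y,z\in L^1$, we have
\begin{gather}
\langle x,y\rangle=-\langle y,x\rangle,\qquad\langle xy,z\rangle=[x,y,z],\label{eq:skew}\\
z\delta(x,y)=(xy)z-(zx)y+(zy)x.\label{eq:delta}
\end{gather}
\end{lem}

\begin{proof}
The formulas \eqref{eq:skew} say that the elements $[x,\overline y]$ and $[x,y,z]$ of $L^0$ are fixed by the automorphism. Put $T(x,y,z):=[\langle x,y\rangle,z]$. The Jacobi identity for $x,\overline y,z$ then reads $T(x,y,z)+T(y,z,x)=(xz)y$. Solving this equation and its two cyclic shifts for $2T(x,y,z)$ gives \eqref{eq:delta}.
\end{proof}

\subsection{The action of the neutral component}

\begin{prop}\label{prop:zero}
We have $[L,{}_{p^3}L_0]=0$.
\end{prop}

We fix $a\ne0$ and put $X:=L^1_a$ and $Y:=L^1_{-a}$. Then $[X,Y]\subseteq L^2_0=0$, and so $XY=0$. Let $\dd_a$ be the span of the elements $\langle x,y\rangle$ with $x\in X$ and $y\in Y$. It is an ideal of $L_0$. For $x,x'\in X$ and $y\in Y$, formula \eqref{eq:delta} becomes
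\begin{equation}\label{eq:dxy}
\delta(x,y)=R_yR_x-R_xR_y,\qquad x'\delta(x,y)=(xx')y.
\end{equation}
So the subgroups $X_k:=[X,{}_k\dd_a]$ of $X$ satisfy $X_{k+1}=(X_kX)Y$.

\begin{claim}\label{cl:ids}
For $x,x'\in X$, $y\in Y$, and $e\in XX$, we have
\begin{itemize}
\item[(a)] $R_yR_e-R_eR_y=R_{ey}$,
\item[(b)] $R_xR_{x'}R_y+R_xR_yR_{x'}=R_y(R_xR_{x'}+R_{x'}R_x+R_{xx'})$,
\item[(c)] $R_x^2R_y=R_xR_yR_x=R_yR_x^2$.
\end{itemize}
\end{claim}

\begin{proof}
(a) We have $\langle xx',y\rangle=[x,x',y]=0$. So $\delta(e,y)=0$, and we use \eqref{eq:delta}.

(b) For $z\in L^1$, we have $[z,x,x',y]=[z,y,x,x']$. By \eqref{eq:skew}, this says that $y\delta(zx,x')=x'\delta(zy,x)$. We expand both sides by \eqref{eq:delta}.

(c) Call the three operators $A,B,C$, in this order. The derivation $\delta(x,y)$ annihilates $x$, so it commutes with $R_x$. This gives $2B=A+C$. Part (b) gives $A+B=2C$. Hence $3B=3C$, and $A=B=C$.
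\end{proof}

\begin{claim}\label{cl:three}
We have $[X,{}_3\dd_a]=0=[Y,{}_3\dd_a]$.
\end{claim}

\begin{proof}
Let $x,x_1,\ldots,x_4\in X$, let $y,y'\in Y$, and let $e,e'\in XX$. By Claim~\ref{cl:ids}(c), we have $((x_1x)y)x=x_1R_yR_x^2=0$. So
\begin{equation}\label{eq:alt}
((x_1x_2)y)x_3\quad\text{is alternating in }x_1,x_2,x_3.
\end{equation}
Applying Claim~\ref{cl:ids}(b) to an element of $X$ gives
\begin{equation}\label{eq:swap}
(ex)y=-(ey)x.
\end{equation}
Applying Claim~\ref{cl:ids}(a) to $e'$ gives $(e'y)e-(e'e)y=e'(ey)$. We add the same equation with $e$ and $e'$ interchanged, and obtain $(ey)e'+(e'y)e=0$. We multiply this by $y'$ on the right and use \eqref{eq:swap}, noting that $ey,e'y\in X$. The result is that
\[
\beta(e,e'):=(ey)(e'y')
\]
satisfies $\beta(e,e')=-\beta(e',e)$.

On the other hand, put $w:=(x_3x_4)y'\in X$. By \eqref{eq:alt}, we have
\begin{equation}\label{eq:beta}
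\beta(x_1x_2,x_3x_4)=((x_1x_2)y)w=((wx_1)y)x_2,
\end{equation}
and $wx_1$ is alternating in $x_1,x_3,x_4$. The left side of \eqref{eq:beta} is also skew in $x_1,x_2$. It is therefore alternating in all four variables, and hence $\beta(e,e')=\beta(e',e)$.

So $\beta=0$. By \eqref{eq:beta}, this means $X_2X=0$, and so $X_3=(X_2X)Y=0$. Since $\dd_a=\dd_{-a}$, the statement for $Y$ follows by symmetry.
\end{proof}

\begin{claim}\label{cl:four}
We have $[L^1,{}_4\dd_a]\subseteq L^1Y$.
\end{claim}

\begin{proof}
For operators on $L^1$, we write $A\equiv B$ if $A-B$ maps $L^1$ into $L^1Y$. Let $x,x'\in X$ and $y,y'\in Y$, and put $\delta:=\delta(x,y)$. A congruence may be multiplied on the left by any operator. It may also be multiplied on the right by $\delta$, since this derivation preserves $L^1Y$.

By Claim~\ref{cl:ids}(c), $R_y$ commutes with $R_xR_{x'}+R_{x'}R_x$. Parts (b) and (a) then give $R_xR_yR_{x'}\equiv R_yR_{xx'}\equiv R_{(xx')y}$. Using \eqref{eq:dxy}, we obtain $R_{x'}\delta\equiv R_{x'}R_yR_x\equiv-R_{x'\delta}$. Therefore
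\[
\delta(x',y')\,\delta\equiv R_{y'}R_{x'}\delta\equiv-R_{y'}R_{x'\delta}\equiv-\delta(x'\delta,y').
\]
For three such derivations $\delta_1,\delta_2,\delta_3$, we get $\delta(x',y')\delta_1\delta_2\delta_3\equiv-\delta(x'\delta_1\delta_2\delta_3,y')$. This vanishes by Claim~\ref{cl:three}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Put $U_0:=L^1$ and $U_{k+1}:=U_kY$. Since $p$ is prime and $L^1_0=0$, we have $U_{p-1}=0$. Let $2k+4$ elements of $\dd_a$ act on $zR_{y_1}\cdots R_{y_k}$, and expand by the Leibniz rule. In every term, at least four of them act on $z$ or at least three act on some $y_j$. By Claims~\ref{cl:three} and~\ref{cl:four}, we get $[U_k,{}_{2k+4}\dd_a]\subseteq U_{k+1}$. Summing over $0\leqslant k\leqslant p-2$, we find $[L^1,{}_N\dd_a]=0$ for $N:=(p-1)(p+2)$.

Since $L^0=[L^1,L^2]$, the ring $L_0$ is the sum of the $(p-1)/2$ ideals $\dd_a=\dd_{-a}$. Each $[L^1,{}_k\dd_a]$ is $L_0$-invariant. So $[L^1,{}_mL_0]=0$ for $m:=(p-1)N/2$. By symmetry, $[L^2,{}_mL_0]=0$. The Leibniz rule gives $[L^0,{}_{2m}L_0]=0$, and $2m=p^3-3p+2$.
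\end{proof}

\subsection{Solvability and nilpotency}

Put $s:=p^3$.

\begin{lem}\label{lem:comp}
We have $[L,{}_sL^i_a]=0$ for all $i$ and $a$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:zero}, we may assume that $a\ne0$. Since $L^1_0=L^2_0=0$, we have $[L^1+L^2,{}_{p}L^0_a]=0$. Hence $[L,{}_{2p}L^0_a]=0$.

By symmetry, it remains to consider $X=L^1_a$. Every homogeneous element is moved into $L_0=L^0_0$ by fewer than $p$ brackets with $X$. If $p\ne3$, then $p$ further brackets move it into $L^1_0+L^2_0=0$.

If $p=3$, then one further bracket moves it into $X$, and we have $XX\subseteq Y$. For $w\in X_k$ and $x_1,x_2,x_3\in X$, formulas \eqref{eq:skew} and \eqref{eq:dxy} give
\[
2[w,x_1,x_2,x_3]=-x_3\delta(x_2,wx_1)=(wx_1)(x_2x_3)\in X_{k+1}.
\]
Since $X_3=0$, we obtain $[L,{}_{12}X]=0$.
\end{proof}

The next lemma is Kreknin's argument \cite{Kreknin} in the form given to it by Khukhro--Shumyatsky \cite{KS}. We include the short proof. The terms of the derived series are denoted by $L^{(d)}$.

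\begin{lem}\label{lem:solv}
The derived length of $L$ is at most $(s+1)^p$.
\end{lem}

\begin{proof}
For a graded subring $K$ of $L$ and $0\leqslant k\leqslant p-1$, let $H_k(K)$ be the subring generated by $K_0$ and $K_{k+1},\ldots,K_{p-1}$. We show by induction on $k$ that $K^{(d_k)}\subseteq H_k(K)$ for all $K$, where $d_k:=(s+1)^k-1$. This is clear for $k=0$.

Let $k\geqslant1$ and $d:=d_{k-1}$. By induction, $K^{(d+1)}\cap K_k$ lies in the span of the $[u,x]$ with $x\in K_j$, $u\in K_{k-j}$, and $j\in\{0,k,\ldots,p-1\}$. If $j>k$, then $k<p+k-j<p$, so that $[u,x]\in H_k(K)$. Hence
\[
K^{(d+1)}\cap K_k\subseteq H_k(K)+[K_k,K_0].
\]
We apply this to $K,K^{(d+1)},K^{(2(d+1))},\ldots$ in turn. Since $K_0\subseteq H_k(K)$ and $[K,{}_sK_0]=0$, the subring $J:=K^{(s(d+1))}$ satisfies $J_k\subseteq H_k(K)$. So $K^{(d_k)}=J^{(d)}\subseteq H_{k-1}(J)\subseteq H_k(K)$.

For $k=p-1$, we get $L^{(d_{p-1})}\subseteq L_0$, and $L_0$ has derived length at most $s$.
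\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
We follow Kreknin--Kostrikin \cite{KK}. Let $t:=3ps$, let $K$ be a graded subring of $L$, and let $I$ be an ideal of $K$. Consider $[u,x_1,\ldots,x_t]$ with $u\in I$ and homogeneous $x_j\in K$. Modulo $[I,K^{(1)}]$, the $x_j$ may be permuted, and $s$ of them lie in the same component $L^i_a$. So Lemma~\ref{lem:comp} gives $[I,{}_tK]\subseteq[I,K^{(1)}]$.

By iteration, $[K^{(1)},{}_{tc}K]\subseteq[K^{(1)},{}_cK^{(1)}]$ for all $c$. So if $K^{(1)}$ has class at most $c$, then $K$ has class at most $tc+1$. If $L$ has derived length $d$, its class is therefore at most $1+t+\cdots+t^{d-1}\leqslant t^d$. Finally, $t\leqslant p^5$, and $5d\leqslant5(p^3+1)^p\leqslant p^{4p}$ by Lemma~\ref{lem:solv}.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

We may assume that $p$ is odd. Let $(G,\alpha)$ be the pair of Proposition~\ref{prop:net}. Since $n(G)$ is odd, $G$ is nilpotent by Theorem~\ref{thm:group}. Every non-trivial Sylow subgroup $G_r$ satisfies $G_r=[G_r,S]$. So $r$ divides $n(G_r)$, which in turn divides $|Q|$. Hence $|G|$ is coprime to $6p$.

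Let $\zeta$ be a primitive $3p$-th root of unity, and let $\gamma_k(G)$ be the terms of the lower central series. The Lie ring
\[
L:=\Bigl(\bigoplus_{k\geqslant1}\gamma_k(G)/\gamma_{k+1}(G)\Bigr)\otimes_{\Z}\Z[\zeta]
\]
has the same class as $G$, and multiplication by $6p$ is bijective on it. So it is graded by the simultaneous eigenspaces $L^i_a$, on which $\rho$ acts as $\zeta^{pi}$ and $\alpha$ acts as $\zeta^{3a}$.

We verify the assumptions of Theorem~\ref{thm:lie} for $\overline x:=x^\sigma$. This automorphism maps $L^i_a$ to $L^{-i}_a$. By Lemma~\ref{lem:basic}, we have $(\sigma-1)(1+\rho+\rho^2)=0$ on $L$, so that $\sigma$ is trivial on $L^0$. Lemma~\ref{lem:pair}, applied to the lower central factors, gives $L_0\subseteq L^0$ and therefore $L^1_0=0$. Since $G=[G,S]$, the first summand of $L$ has no non-zero quotient on which $S$ acts trivially. So this summand, which generates $L$, lies in $L^1+L^2$.

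By Theorem~\ref{thm:lie}, the class of $G$ is at most $p^{p^{4p}}$. The same then holds for $\Mlt(Q)$, and for $Q$ by Theorem~\ref{thm:mlt}. \qed

\section{Proof of the corollaries}\label{sec:cor}

\subsection{Proof of Corollary~\ref{cor:main}}

Theorem~\ref{thm:nil} shows that (b) implies (a). Examples~\ref{ex:3} and~\ref{ex:paige} give the converse. \qed

\subsection{Proof of Corollary~\ref{cor:simple}}

Both pairs occur by Example~\ref{ex:paige}. Conversely, let $\alpha$ be a fixed-point-free automorphism of $Q$ of order $p$. By Theorems~\ref{thm:thompson} and~\ref{thm:liebeck}, we have $Q=M(q)$. By Theorem~\ref{thm:nil}, we have $p\in\{7,13\}$. Moreover, $p$ does not divide $q$, since $|Q|\equiv1\bmod p$. Using Theorem~\ref{thm:nv}, we consider $\alpha$ as a semilinear automorphism of $\Zorn(\F_q)$.

If $\alpha$ is not linear, then by Galois descent its fixed points form an octonion algebra over a subfield. This algebra contains non-scalar elements of norm $1$ (a contradiction).

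So $\alpha$ is a semisimple isometry of odd order. Its fixed space is non-degenerate, has even dimension, and contains $1$. It therefore contains a non-degenerate plane, and hence at least $q-1$ elements of norm $1$. All of these must be $\pm1$, so that $q\leqslant3$. Finally, $p$ divides $|M(2)|-1=7\cdot17$ or $|M(3)|-1=13\cdot83$, respectively. \qed

\end{document}
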